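\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\bigo}{\mathcal O}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\title{\textbf{The final period of decay for homogeneous random solutions of the Navier--Stokes equations}}
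\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the large-time behavior of the Navier--Stokes equations in $\R^3$ when the initial velocity is a bounded, statistically homogeneous random field with zero mean and a finite range of dependence. Every such field is shown to lie in $BMO^{-1}$ almost surely, so at small Reynolds number it generates a global smooth solution. For this solution we prove the classical $t^{-5/2}$ law of the final period of decay, and a Gaussian scaling limit. The constant in the law is the initial Loitsyansky integral plus an explicit non-negative contribution of the nonlinearity. For superpositions of such fields at all scales we obtain Saffman's $t^{-3/2}$ law, and the corresponding law for each infrared exponent between $1$ and $4$.
\end{abstract}

\tableofcontents

\section{Introduction}\label{intro}

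A viscous incompressible fluid that fills $\R^3$, and on which no force acts, obeys the Navier--Stokes equations (NSE)
\begin{equation}\label{nse}
\partial_t u-\nu\Delta u+\dv(u\otimes u)+\nabla p=0,\qquad \dv u=0,\qquad u|_{t=0}=u_0.
\end{equation}
Here $u$ is the velocity, $p$ the pressure and $\nu>0$ the viscosity. In the theory of homogeneous turbulence, $u_0$ is a random field whose law is invariant under translations. The basic question is how the mean energy density $\E|u(t,x)|^2$, which does not depend on $x$, decays as $t\to\infty$.

The classical answer is the law of the \emph{final period of decay},
\begin{equation}\label{law}
\E|u(t)|^2\sim c\,(\nu t)^{-5/2}.
\end{equation}
It originates in the work of von K\'arm\'an and Howarth, Loitsyansky, and Millionshchikov in 1938--39, and was compared with experiments by Batchelor and Townsend \cite{BT}; see \cite{Bat,Dav} for the history. If the nonlinear term is dropped, then $c$ is a multiple of Loitsyansky's integral
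\begin{equation}\label{I0}
I_0=-\int_{\R^3}|x|^2\,\E[u_0(x)\cdot u_0(0)]\,dx .
\end{equation}
Batchelor and Proudman \cite{BP} found that the pressure creates long-range correlations at once, so that this integral is not conserved. They argued that \eqref{law} nevertheless holds for data with short-range correlations, with a constant that depends on the whole history of the flow. Saffman \cite{Saf} predicted the rate $t^{-3/2}$ when the initial energy spectrum behaves like $\kappa^2$, rather than $\kappa^4$, at small wave numbers $\kappa$. These derivations assume that the nonlinear term eventually becomes negligible, and that the correlations it has produced until then decay at a certain rate. To our knowledge, neither law has been proved for the NSE, however small the Reynolds number.

Homogeneous statistical solutions of \eqref{nse} were constructed by Vishik and Fursikov \cite{VF} and by Foias and Temam \cite{FT}; see also \cite{Bas,DFK}. These constructions give weak solutions and an energy inequality, but no decay law. Precise asymptotics are known for flows of finite energy \cite{FS,Wie,Car,FM}. In particular, the time integral of $u\otimes u$ enters the asymptotic profiles of Carpio \cite{Car} and Fujigaki and Miyakawa \cite{FM}. A realization of a homogeneous field has infinite energy and does not decay in space, so those results do not apply to it. For homogeneous random data, sharp results concern other equations: the Burgers equation, through the Hopf--Cole formula \cite{BM}; linear parabolic equations with random coefficients \cite{GO,AKM}; and, recently, the Allen--Cahn equation \cite{PY}.

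This paper proves both laws for the NSE. In rough terms, the main result is as follows. Let $u_0$ be any homogeneous, divergence-free field with zero mean such that $|u_0|\le U$, and whose restrictions to sets at distance at least $\ell$ are independent. If the Reynolds number $U\ell/\nu$ is below an absolute constant, then \eqref{nse} almost surely has a global smooth solution, and
\begin{equation}\label{rough}
\E|u(t)|^2=\frac{I_0+\frac65\sigma^2}{32\pi^{3/2}}\,(2\nu t)^{-5/2}+\bigo(t^{-3}).
\end{equation}
Here $\sigma^2$ is the variance per unit volume of the trace-free part of $\int_0^\infty u\otimes u\,dt$. In particular, \eqref{law} holds with $c>0$ whenever $I_0\ne0$. The rescaled velocity converges in law to a Gaussian field. We assume no isotropy and no representation of $u_0$ in terms of independent or Gaussian variables.

The conclusions also hold at any initial Reynolds number, provided the flow stays bounded and $\sqrt{t/\nu}\,\|u(t)\|_{L^\infty}$ eventually stays below an absolute constant, uniformly over the realizations. We do not prove that large flows reach this regime. Unbounded data, such as Gaussian fields, are not covered.

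The proof has two ingredients. The first is that incompressibility and independence together force a deterministic bound: the flux of $u_0$ through a plane region is at most $U\ell$ times its perimeter. This places $u_0$ in the space of Koch and Tataru \cite{KT}, whose theory gives $|u|^2\le C/t$. Any faster decay must come from stochastic cancellations, although $u(t)$ no longer has a finite range of dependence. The second ingredient is a family of norms, adapted to the diffusive scale, which measure how well $u(t)$ is approximated by local functions of $u_0$. Approximation by local functions goes back to Ibragimov \cite{Ibr}, and its use for optimal parabolic decay to Gloria and Otto \cite{GO}; see also \cite[Chapter 9]{AKM}. We show that the nonlocal Duhamel operator of the NSE acts on these norms with the gain predicted by the central limit theorem.

Section \ref{prelim} fixes the setting. Section \ref{fluxsec} contains the flux estimates and global existence, and Section \ref{estsec} the sharp upper bounds. Formula \eqref{rough} and the scaling limit are Theorems \ref{mainthm} and \ref{cltthm} in Section \ref{finsec}. Section \ref{longsec} treats data with eddies of all sizes, and obtains Saffman's law. Section \ref{appsec} gives examples, including flows for which the $t^{-5/2}$ term is created entirely by the nonlinearity.

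\section{Setting and basic facts}\label{prelim}

We choose the units so that $\nu=1$ and the smallest range of dependence is $1$. Then $U$ is the Reynolds number. Vectors and tensors carry the Euclidean norm, and $B_r$ is the closed ball of radius $r$ about the origin.

\subsection{The NSE with bounded data}

Let $G_t$ be the heat kernel and $\mathcal P$ the Leray projection, whose symbol is $P(k)=I-k\otimes k/|k|^2$. Let $K_t$ be the kernel of $e^{t\Delta}\mathcal P\dv$. Then $K_t(x)=t^{-2}K_1(x/\sqrt t)$ and $|\nabla^nK_1(x)|\le C_n(1+|x|)^{-4-n}$, see \cite[Chapter 11]{LR}. Moreover $\int K_t=0$, and
\begin{equation}\label{Kest}
\|K_t\|_{L^1}\le Ct^{-1/2},\quad \|K_t\|_{L^2}\le Ct^{-5/4},\quad
\|\partial_tK_t\|_{L^2}\le Ct^{-9/4},\quad |K_t(x)|\le C|x|^{-4}.
\end{equation}

\begin{definition}
A \emph{solution} of \eqref{nse} is a bounded continuous field $u$ on $[0,\infty)\times\R^3$ such that
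\begin{equation}\label{mild}
u(t)=G_t*u_0-\int_0^tK_{t-s}*(u\otimes u)(s)\,ds\qquad\text{for all }t>0.
\end{equation}
\end{definition}

Such a solution is unique, and is smooth for $t>0$; see \cite{KNSS}. We use the following result of Koch and Tataru \cite{KT}. Set
\[
\|u\|_{\mathcal X}=\sup_{t>0}\sqrt t\,\|u(t)\|_{L^\infty}
+\sup_{x\in\R^3,\,r>0}\Big(r^{-3}\int_0^{r^2}\!\!\int_{x+B_r}|u|^2\,dy\,dt\Big)^{1/2}.
\]
Then, for all bounded matrix fields $\Psi$ and all $u,v\in\mathcal X$,
\begin{equation}\label{KT}
\|G_t*\dv\Psi\|_{\mathcal X}\le C\|\Psi\|_{L^\infty},\qquad
\Big\|\int_0^tK_{t-s}*(u\otimes v)(s)\,ds\Big\|_{\mathcal X}\le C\|u\|_{\mathcal X}\|v\|_{\mathcal X}.
\end{equation}

\subsection{Homogeneous random fields}

\begin{definition}
A random vector field $\zeta$ on $\R^3$ belongs to the class $\cE(U,\ell)$ if
\begin{enumerate}[label=\rm(\alph*)]
\item its realizations are continuous, divergence-free as distributions, and bounded by $U$;
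\item its law is invariant under translations, and $\E\zeta(0)=0$;
\item its restrictions to any two sets at distance at least $\ell$ are independent.
\end{enumerate}
\end{definition}

We consider two kinds of initial data.

\begin{assumption}\label{A}
The field $u_0$ belongs to $\cE(U,1)$.
\end{assumption}

\begin{assumption}\label{B}
For some $\alpha\in(1,5/2)$, one has $u_0=\sum_{j=0}^\infty\zeta_j$, where the fields $\zeta_j$ are independent and $\zeta_j\in\cE(2^{-\alpha j}U,2^j)$.
\end{assumption}

To treat them together, under Assumption \ref{A} we put
\[
\alpha=5/2,\qquad\zeta_0=u_0,\qquad\zeta_j=0\ \text{ for }j\ge1.
\]

The probability space is the space of sequences $(\zeta_j)$ of continuous fields. The translations $\tau_x$ act on it and preserve the measure. We write $\|X\|_p=(\E|X|^p)^{1/p}$, and reserve $\|\cdot\|_{L^p}$ for Lebesgue norms in space. A random variable $X$ is identified with the homogeneous field $X(x)=X\circ\tau_x$. Thus $H*X$ also stands for the random variable $\int H(-y)X(y)\,dy$.

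For $r\ge1$, let $\F_r$ be the completed $\sigma$-algebra generated by the variables $\zeta_j(x)$ with $2^j\le r$ and $x\in B_r$. Two properties follow from the definition.
\begin{enumerate}[label=\rm(F\arabic*)]
\item If $X$ is $\F_r$-measurable and $|y|\le r$, then $X(y)$ is $\F_{2r}$-measurable.
\item If $X$ is $\F_r$-measurable, then the restrictions of $X(\cdot)$ to sets at mutual distances at least $3r$ are independent.
\end{enumerate}

\begin{lemma}\label{MZ}
Let $2\le p<\infty$, and let $Y(y)$, $y\in\R^n$, be a measurable centered random field with $\int\|Y(y)\|_p\,dy<\infty$. Suppose its values at points with mutual distances at least $\rho$ are independent. Then
\[
\Big\|\int Y(y)\,dy\Big\|_p\le C_p\,\rho^{n/2}\Big(\int\|Y(y)\|_p^2\,dy\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Write the integral as $\int_{[0,\rho)^n}\sum_{z\in\mathbb Z^n}Y(y+\rho z)\,dy$. By the Marcinkiewicz--Zygmund and Minkowski inequalities, the norm of the sum is at most $C_p(\sum_z\|Y(y+\rho z)\|_p^2)^{1/2}$. Now apply the Cauchy--Schwarz inequality in $y$.
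\end{proof}

For centered, square integrable, $\F_r$-measurable $X$ and $Y$, the \emph{spectral density}
\[
S_{XY}(k)=\int_{B_{3r}}\E[X(x)\otimes Y(0)]\,e^{-ik\cdot x}\,dx
\]
is smooth and bounded. By Bochner's theorem the joint spectral density of $(X,Y)$ is a non-negative Hermitian matrix. Hence
\begin{equation}\label{SCS}
|S_{XY}(k)|^2\le\tr S_{XX}(k)\,\tr S_{YY}(k),\qquad 0\le\tr S_{XX}(k)\le Cr^3\|X\|_2^2.
\end{equation}

\begin{notation}
We put $L_t=\sqrt{1+t}$, and $\langle\cdot\rangle$ denotes the mean over the unit sphere. Constants $C$ may depend on $\alpha$ and on the exponent $p$. From Subsection \ref{nsesub} on, they may also depend on the numbers $M$ and $T$ in Condition \ref{F}. They never depend on $U$.
\end{notation}

\section{Flux estimates and global solutions}\label{fluxsec}

It is known that an incompressible field with a finite range of dependence has a stationary stream matrix with finite moments; see \cite[Proposition 2.6]{Feh}. For \eqref{KT} we need a bound that is uniform in space. The next lemma provides one. It is related to the fact that an $m$-dependent sequence whose partial sums have bounded variance is a coboundary \cite{Jan}.

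\begin{lemma}\label{flux}
Let $\zeta\in\cE(U,\ell)$.
\begin{enumerate}[label=\rm(\roman*)]
\item Almost surely, $\zeta=\dv\Psi$ for a matrix field with $\|\Psi\|_{L^\infty}\le\sqrt3\,U\ell$.
\item For $2\le p<\infty$ and every Schwartz function $\phi$,
\begin{equation}\label{fluxp}
\Big\|\int\zeta\phi\,dx\Big\|_p\le C\,U\ell^{5/2}\|\nabla\phi\|_{L^2}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to consider the first component $\zeta^1$. Write $x=(s,y)\in\R\times\R^2$. For $\varphi\in C_c^\infty(\R^2)$, define
\[
F_\varphi(s)=\int_{\R^2}\zeta^1(s,y)\varphi(y)\,dy.
\]
Since $\dv\zeta=0$,
\[
F_\varphi(s+\ell)-F_\varphi(s)=D:=\int_s^{s+\ell}\!\!\int_{\R^2}(\zeta^2,\zeta^3)(s',y)\cdot\nabla\varphi(y)\,dy\,ds'.
\]
The variable $F_\varphi(s+\ell)$ is centered and independent of $F_\varphi(s)$. Therefore
\[
F_\varphi(s)=-\E[D\mid F_\varphi(s)],
\]
and $\|F_\varphi(s)\|_p\le\|D\|_p$ for $2\le p\le\infty$. We estimate $D$ directly when $p=\infty$, and by Lemma \ref{MZ} with $n=2$ when $p<\infty$. This gives
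\begin{equation}\label{slice}
\|F_\varphi(s)\|_\infty\le U\ell\|\nabla\varphi\|_{L^1(\R^2)},\qquad
\|F_\varphi(s)\|_p\le CU\ell^2\|\nabla\varphi\|_{L^2(\R^2)}.
\end{equation}

Let $\phi\in C_c^\infty(\R^3)$ and $Y(s)=F_{\phi(s,\cdot)}(s)$, so that $\int\zeta^1\phi=\int Y(s)\,ds$. Lemma \ref{MZ} with $n=1$ and the second bound in \eqref{slice} give \eqref{fluxp}. It extends to Schwartz functions by density.

The first bound in \eqref{slice} gives $|\int\zeta^1\phi|\le U\ell\|\nabla\phi\|_{L^1}$ almost surely. By separability, almost surely this holds for all $\phi\in C_c^\infty(\R^3)$ at once. For such a realization, the Hahn--Banach theorem extends $\nabla\phi\mapsto-\int\zeta^1\phi$ to a functional on $L^1(\R^3;\R^3)$ of norm at most $U\ell$. The bounded vector field that represents it is the first row of $\Psi$.
\end{proof}

\begin{theorem}\label{global}
There are $U_*,C_*>0$, depending only on $\alpha$, with the following property. If Assumption \ref{A} or \ref{B} holds with $U\le U_*$, then almost surely \eqref{nse} has a solution, and
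\[
|u(t,x)|\le C_*U(1+t)^{-1/2}\qquad\text{for all }t\ge0,\ x\in\R^3.
\]
\end{theorem}

\begin{proof}
Apply Lemma \ref{flux}(i) to each $\zeta_j$ and sum, using $\alpha>1$. Almost surely, $u_0=\dv\Psi$ with $\|\Psi\|_{L^\infty}+\|u_0\|_{L^\infty}\le CU$. Consider the norm $\|u\|_{\mathcal X}+\|u\|_{L^\infty((0,1)\times\R^3)}$ on continuous fields. By \eqref{KT} and \eqref{Kest}, the linear term of \eqref{mild} has norm at most $CU$, and the bilinear operator is bounded. For small $U$, the contraction principle gives a solution of norm at most $2CU$.
\end{proof}

The rest of the paper uses only the following property, which says that the flow reaches the final period. The constant $\varepsilon_*>0$ is fixed in \eqref{epsdef} and depends only on $\alpha$.

\begin{condition}\label{F}
There are non-random numbers $M\ge\max\{1,U\}$ and $T\ge1$ such that, almost surely, \eqref{nse} has a solution with
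\[
|u(t,x)|\le b(t):=\begin{cases}M,&t\le T,\\ \varepsilon_*(1+t)^{-1/2},&t>T.\end{cases}
\]
\end{condition}

\begin{remark}\label{small}
By Theorem \ref{global}, Condition \ref{F} holds with $M=T=1$ whenever $U$ is below a constant that depends only on $\alpha$. All the results below are therefore unconditional at small Reynolds number.
\end{remark}

\section{Large-time estimates}\label{estsec}

In this section, either Assumption \ref{A} or Assumption \ref{B} holds, and $2\le p<\infty$. We fix
\[
\beta=3/2\quad\text{if }\alpha>3/2,\qquad\beta=(1+\alpha)/2\quad\text{if }\alpha\le3/2.
\]
Then $\beta\le3/2$ and $\beta<\alpha\le1+\beta$. The equality $\alpha=1+\beta$ holds only under Assumption \ref{A}.

\subsection{Norms that measure locality}

\begin{definition}
For $r\ge1$, let $d_p(X,r)$ be the infimum of $\|X-Y\|_p$ over all $\F_r$-measurable $Y$. For $L\ge1$, set
\[
\|X\|_{p,L}=\|X\|_p+\sup_{r\ge L}\,(r/L)^\alpha\,d_p(X,r).
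\]
\end{definition}

Each $d_p(\cdot,r)$ is a seminorm bounded by $\|\cdot\|_p$. Hence $\|\cdot\|_{p,L}$ obeys Minkowski's integral inequality, and is lower semicontinuous with respect to $\|\cdot\|_p$. Also,
\begin{equation}\label{condexp}
\|X-\E[X\mid\F_r]\|_p\le2d_p(X,r).
\end{equation}
If $g$ is a Lipschitz function with $g(0)=0$, then
\begin{gather}
\|g(X)\|_{p,L}\le\operatorname{Lip}(g)\,\|X\|_{p,L},\label{lip}\\
\|X\otimes Y\|_{p,L}\le C\|X\|_{2p,L}\|Y\|_{2p,L},\label{prod}\\
\|X\|_{p,1}\le2L^\alpha\|X\|_{p,L}.\label{scale}
\end{gather}
The first and third inequalities are immediate. For the second, approximate the product by $\E[X\mid\F_r]\otimes\E[Y\mid\F_r]$ and use \eqref{condexp}.

Suppose $\|X\|_{p,\ell}<\infty$ for some $\ell\ge1$. The \emph{decomposition of $X$ at scale $\ell$} is
\[
Z_0=\E[X\mid\F_\ell]-\E X,\qquad Z_j=\E[X\mid\F_{2^j\ell}]-\E[X\mid\F_{2^{j-1}\ell}]\quad(j\ge1).
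\]
Each $Z_j$ is centered and $\F_{2^j\ell}$-measurable. By \eqref{condexp},
\begin{equation}\label{dec}
X-\E X=\sum_{j\ge0}Z_j,\qquad\|Z_j\|_p\le C2^{-\alpha j}\|X\|_{p,\ell}.
\end{equation}
For $H\in L^1\cap L^2$, Minkowski's inequality, (F2) and Lemma \ref{MZ} give
\begin{equation}\label{HZ}
\|H*Z_j\|_p\le C\min\big\{\|H\|_{L^1},\,(2^j\ell)^{3/2}\|H\|_{L^2}\big\}\|Z_j\|_p.
\end{equation}
If $\|H\|_{L^1}\le h$ and $\|H\|_{L^2}\le h\rho^{-3/2}$, this minimum is at most $h\min\{1,2^j\ell/\rho\}^\beta$. Since $\beta<\alpha$, we then have
\begin{equation}\label{Hsum}
\sum_{j\ge0}\|H*Z_j\|_p\le Ch\min\{1,\ell/\rho\}^\beta\,\|X\|_{p,\ell}.
\end{equation}

\subsection{The linearized equations}

\begin{lemma}\label{heat}
For all $t>0$, one has $\|G_t*u_0\|_{p,L_t}\le CUL_t^{-\alpha}$.
\end{lemma}

\begin{proof}
For $r\ge1$, let $m(r)=\sum_j2^{-\alpha j}\min\{1,2^j/r\}^{5/2}$, where only $j=0$ is kept under Assumption \ref{A}. Under either assumption, $m(r)\le Cr^{-\alpha}$.

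We bound each $G_t*\zeta_j$ either by $2^{-\alpha j}U$, or by \eqref{fluxp} with $\|\nabla G_t\|_{L^2}=Ct^{-5/4}$. For $t\le1$ the first bound suffices. This gives $\|G_t*u_0\|_p\le CUm(L_t)$.

Next, let $\chi$ be a smooth function supported in $B_1$, with $0\le\chi\le1$ and $\chi=1$ on $B_{1/2}$, and let $\chi_r=\chi(\cdot/r)$. Since $G_t\le C|x|^{-3}$ and $|\nabla G_t|\le C|x|^{-4}$, we have $\|\nabla((1-\chi_r)G_t)\|_{L^2}\le Cr^{-5/2}$. The variable $\sum_{2^j\le r}(\chi_rG_t)*\zeta_j$ is $\F_r$-measurable. Using \eqref{fluxp} for $2^j\le r$ and the trivial bound for $2^j>r$, we obtain $d_p(G_t*u_0,r)\le CUm(r)$.
\end{proof}

The next estimate is the main tool. Compared with the bound $(t-s)^{-1/2}$ available in $L^\infty$, it gains a power of $L_s/L_t$.

\begin{lemma}\label{duh}
For $0\le s<t$ and every matrix-valued random variable $X$ with $\|X\|_{p,L_s}<\infty$,
\[
\|K_{t-s}*X\|_{p,L_t}\le C(t-s)^{-1/2}(L_s/L_t)^\beta\,\|X\|_{p,L_s}.
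\]
\end{lemma}

\begin{proof}
Write $K=K_{t-s}$, $\ell=L_s$, $L=L_t$, and assume $\|X\|_{p,\ell}=1$. Decompose $X$ at scale $\ell$. Since $\int K=0$, we have $K*X=\sum_jK*Z_j$.

(a) By \eqref{Kest}, inequality \eqref{Hsum} applies to $K$ with $\rho=\sqrt{t-s}$ and $h=C/\rho$. As $L^2=\ell^2+\rho^2$, we have $\min\{1,\ell/\rho\}\le\sqrt2\,\ell/L$. This gives the required bound for $\|K*X\|_p$, and hence for $(r/L)^\alpha d_p(K*X,r)$ when $L\le r\le2L$.

(b) Let $r>2L$. Split $K=K'+K''$, where $K'$ is the restriction of $K$ to $B_{r/2}$. Let $J\ge0$ be the largest integer with $2^J\ell\le r/2$. By (F1), the variable $\sum_{j\le J}K'*Z_j$ is $\F_r$-measurable. By the last bound in \eqref{Kest}, inequality \eqref{Hsum} applies to $K''$ with $\rho=r$ and $h=C/r$. Thus
\begin{align*}
d_p(K*X,r)&\le\sum_{j\le J}\|K''*Z_j\|_p+\|K\|_{L^1}\sum_{j>J}\|Z_j\|_p\\
&\le Cr^{-1}(\ell/r)^\beta+C(t-s)^{-1/2}(\ell/r)^\alpha.
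\end{align*}
Multiply by $(r/L)^\alpha$. Because $\alpha\le1+\beta$, the first term becomes at most $CL^{-1}(\ell/L)^\beta$, and $L^{-1}\le(t-s)^{-1/2}$. Because $\beta<\alpha$, the second becomes at most $C(t-s)^{-1/2}(\ell/L)^\beta$.
\end{proof}

\subsection{The nonlinear equations}\label{nsesub}

\begin{theorem}\label{decay}
Let Condition \ref{F} hold. Then, for all $t>0$,
\begin{equation}\label{udecay}
\|u(t)\|_{4,L_t}\le CU(1+t)^{-\alpha/2},\qquad\|(u\otimes u)(t)\|_{2,L_t}\le CU^2(1+t)^{-\alpha}.
\end{equation}
Under Assumption \ref{A}, one also has
\begin{equation}\label{udiff}
\|u(t)-G_t*u_0\|_{4,L_t}\le CU^2(1+t)^{-5/4}.
\end{equation}
\end{theorem}

\begin{proof}
(a) \emph{A truncated iteration.} Let $\pi_t$ be the nearest-point projection of $\R^3$ onto $B_{b(t)}$, and let $N_t(y)=\pi_t(y)\otimes\pi_t(y)$. Then $\operatorname{Lip}(N_t)\le2b(t)$, and $N_t(u(t))=(u\otimes u)(t)$. Define $u^{(0)}=0$ and
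\[
u^{(n+1)}(t)=G_t*u_0-\int_0^tK_{t-s}*N_s(u^{(n)}(s))\,ds.
\]
Each iterate is a measurable function of $u_0$ that commutes with translations. By \eqref{Kest} and induction, almost surely
\[
\|u^{(n)}(t)-u(t)\|_{L^\infty}\le C^{n+1}t^{n/2}/\Gamma(1+n/2).
\]
So $u(t)$ is a homogeneous random field, and $\|u^{(n)}(t)-u(t)\|_8\to0$.

(b) \emph{A uniform bound.} Let $a_n(t)=L_t^\beta\|u^{(n)}(t)\|_{8,L_t}$. If $a_n\le a$ for a continuous function $a$, then Lemmas \ref{heat} and \ref{duh}, together with \eqref{lip}, give
\begin{equation}\label{volt}
a_{n+1}(t)\le C_1U(1+t)^{(\beta-\alpha)/2}+C_1\int_0^t(t-s)^{-1/2}b(s)a(s)\,ds,
\end{equation}
where $C_1$ depends only on $\alpha$. Let $\delta=1/8$ under Assumption \ref{A}, and $\delta=(1+\beta-\alpha)/2$ under Assumption \ref{B}. In both cases $0<\delta<1/2$ and $(\beta-\alpha)/2\le\delta-1/2$. With $\mathrm B$ denoting Euler's beta function, we fix
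\begin{equation}\label{epsdef}
\varepsilon_*=\frac1{3C_1\mathrm B(1/2,\delta)}.
\end{equation}
For $\mu\ge1$, take
\[
a(t)=3C_1Ue^{\mu t_1}(1+t)^{\delta-1/2},\qquad t_1=\min\{t,T\}.
\]
The first term on the right of \eqref{volt} is at most $a(t)/3$. So is the contribution of $s>T$ to the second term, because
\[
\int_{-1}^t(t-s)^{-1/2}(1+s)^{\delta-1}\,ds=\mathrm B(1/2,\delta)(1+t)^{\delta-1/2}.
\]
The contribution of $s\le T$ is at most
\[
3C_1^2MUe^{\mu t_1}\int_0^{t_1}(t-s)^{-1/2}e^{-\mu(t_1-s)}\,ds.
\]
The last integral is at most $(\pi/\mu)^{1/2}$ for all $t$, and at most $(t/2)^{-1/2}\mu^{-1}$ for $t\ge2T$. Hence it is at most $C\mu^{-1/2}(1+t)^{-1/2}$. For large $\mu$, depending on $\alpha$, $M$ and $T$, this contribution is also at most $a(t)/3$.

By induction, $a_n\le a$ for all $n$. Letting $n\to\infty$, we get
\begin{equation}\label{eight}
\|u(t)\|_{8,L_t}\le CU(1+t)^{\delta-(1+\beta)/2}.
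\end{equation}
Under Assumption \ref{B}, the exponent equals $-\alpha/2$, and \eqref{udecay} follows with the help of \eqref{prod}.

(c) \emph{Removing the loss.} Under Assumption \ref{A}, the exponent in \eqref{eight} is $-9/8$. By \eqref{prod}, $\|(u\otimes u)(s)\|_{4,L_s}\le CU^2(1+s)^{-9/4}$. Lemma \ref{duh} with $p=4$ then gives
\[
\|u(t)-G_t*u_0\|_{4,L_t}\le CU^2(1+t)^{-3/4}\int_0^t(t-s)^{-1/2}(1+s)^{-3/2}\,ds\le CU^2(1+t)^{-5/4}.
\]
This is \eqref{udiff}. Since $U\le M$, Lemma \ref{heat} and \eqref{prod} now yield \eqref{udecay}.
\end{proof}

\section{The final period for data with a finite range of dependence}\label{finsec}

In this section Assumption \ref{A} and Condition \ref{F} hold, so $\alpha=5/2$. Define the total Reynolds stress
\[
R=\int_0^\infty(u\otimes u)(t)\,dt.
\]
By \eqref{scale} and \eqref{udecay},
\begin{equation}\label{Rnorm}
\|R\|_{2,1}\le CU^2\int_0^\infty(1+t)^{5/4-5/2}\,dt\le CU^2.
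\end{equation}

Let $X$ be any matrix-valued random variable with $\|X\|_{2,1}<\infty$, and decompose it at scale $1$. By \eqref{SCS} and \eqref{dec},
\begin{equation}\label{SZ}
|S_{Z_jZ_l}(k)|\le C2^{-j-l}\|X\|_{2,1}^2.
\end{equation}
Hence $X-\E X$ has the bounded continuous spectral density $S_X=\sum_{j,l}S_{Z_jZ_l}$. Let $X^\circ=X-\frac13(\tr X)I$. The functions $(2\pi)^{-3}|B_r|^{-1}|\widehat{1_{B_r}}|^2$ form an approximate identity. Therefore the limit
\begin{equation}\label{sigdef}
\sigma(X)^2:=\lim_{r\to\infty}\frac1{|B_r|}\,\E\Big|\int_{B_r}\big(X^\circ(x)-\E X^\circ\big)\,dx\Big|^2=\tr S_{X^\circ}(0)
\end{equation}
exists. It defines a seminorm with $\sigma(X)\le C\|X\|_{2,1}$.

Our main result is the following.

\begin{theorem}\label{mainthm}
Let Assumption \ref{A} and Condition \ref{F} hold, and let $v(t)=G_t*u_0-K_t*R$. Then, as $t\to\infty$,
\begin{equation}\label{uv}
\|u(t)-v(t)\|_2=\bigo(t^{-2}),
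\end{equation}
and
\begin{equation}\label{energy}
\E|u(t)|^2=\frac{I_\infty}{32\pi^{3/2}}\,(2t)^{-5/2}+\bigo(t^{-3}),\qquad I_\infty=I_0+\frac65\,\sigma(R)^2,
\end{equation}
where $I_0\ge0$ is given by \eqref{I0}.
\end{theorem}

\begin{proof}
\emph{Step 1: Proof of \eqref{uv}.} Write $N=u\otimes u$, and let $t\ge2$. By \eqref{mild},
\[
v(t)-u(t)=\int_0^{t/2}(K_{t-s}-K_t)*N(s)\,ds+\int_{t/2}^tK_{t-s}*N(s)\,ds-\int_{t/2}^\infty K_t*N(s)\,ds.
\]
If $\int H=0$, then \eqref{dec}, \eqref{HZ} and \eqref{udecay} give
\[
\|H*N(s)\|_2\le C\|H\|_{L^2}L_s^{3/2}\|N(s)\|_{2,L_s}\le C\|H\|_{L^2}(1+s)^{-7/4}.
\]
We use this in the first and third integrals, and the $L^1$ norm of the kernel in the second. By \eqref{Kest},
\[
\|u(t)-v(t)\|_2\le Ct^{-9/4}\int_0^{t/2}s(1+s)^{-7/4}\,ds+Ct^{1/2}t^{-5/2}+Ct^{-5/4}t^{-3/4}\le Ct^{-2}.
\]

\medskip
\emph{Step 2: The spectrum of $v$.} Let $Z_j$, $j\ge0$, be the decomposition of $R$ at scale $1$. These are symmetric matrices. Since $\dv u_0=0$, for $Y=u_0$ and for $Y=Z_j$ we have
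\begin{equation}\label{trans}
\sum_{a=1}^3k_aS_{u_0^aY}(k)=0\quad\text{for all }k,\qquad\text{and hence}\quad S_{u_0Y}(0)=0.
\end{equation}
So the bounded, smooth, non-negative function $\tr S_{u_0u_0}$ vanishes at the origin, and is at most $C|k|^2$.

Put $w_{-1}=u_0$, and $w_j=-\dv Z_j$ for $j\ge0$. Let $\Theta_{jl}$ be the $3\times3$ spectral density of the pair $(w_j,w_l)$. It is obtained from the spectral densities of $u_0$ and the $Z_j$ by applying the symbol of $-\dv$. By \eqref{SCS}, \eqref{Rnorm} and \eqref{SZ},
\begin{equation}\label{Thb}
|\Theta_{jl}(k)|\le C2^{-j-l}|k|^2\qquad\text{for }j,l\ge-1.
\end{equation}
The Fourier transform of $\Theta_{jl}$ is supported in the ball of radius $3\cdot2^m$, where $m=\max\{j,l,0\}$.

Let $\Theta=\sum_{j,l}\Theta_{jl}$. We have $v(t)=G_t*u_0-\sum_jK_t*Z_j$ in mean square, and $P\Theta_{-1,l}=\Theta_{-1,l}$ by \eqref{trans}. Therefore
\begin{equation}\label{vcov}
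\E[v(t,x)\otimes v(t',x')]=\frac1{(2\pi)^3}\int e^{ik\cdot(x-x')-(t+t')|k|^2}\,(P\Theta P)(k)\,dk.
\end{equation}

Let $Q_{jl}$ be the quadratic term in the Taylor expansion of $\Theta_{jl}$ at the origin. It also obeys the bound \eqref{Thb}. By dominated convergence,
\begin{equation}\label{Qdef}
Q(k):=\sum_{j,l}Q_{jl}(k)=\lim_{\lambda\to\infty}\lambda^2\Theta(k/\lambda).
\end{equation}
The matrix $\Theta(k)$ is Hermitian and non-negative, and $\Theta(-k)=\overline{\Theta(k)}$. So $Q(k)$ is real, symmetric and non-negative. Applying Lemma \ref{taylor} to each $\Theta_{jl}$, we find
\[
\Big|\frac{\Theta(k)+\Theta(-k)}2-Q(k)\Big|\le C|k|^2\sum_{m\ge0}2^{-m}\min\{1,4^m|k|^2\}\le C|k|^3.
\]
As $P$ is even, only the even part of $\Theta$ contributes to $\E|v(t)|^2$. Hence
\[
\E|v(t)|^2=\frac{\langle\tr(PQ)\rangle}{2\pi^2}\int_0^\infty\kappa^4e^{-2t\kappa^2}d\kappa+\bigo(t^{-3})
=\frac{6\langle\tr(PQ)\rangle}{32\pi^{3/2}}(2t)^{-5/2}+\bigo(t^{-3}).
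\]
By \eqref{udecay} and \eqref{uv}, $\E|u(t)|^2-\E|v(t)|^2=\bigo(t^{-13/4})$. It remains to prove that $6\langle\tr(PQ)\rangle=I_\infty$.

\medskip
\emph{Step 3: The constant.} The sum in \eqref{Qdef} has three kinds of terms.

(a) For $j=l=-1$,
\[
0\le\tr(PQ_{-1,-1})(k)=\tr Q_{-1,-1}(k)=-\frac12\int(k\cdot x)^2\,\E[u_0(x)\cdot u_0(0)]\,dx.
\]
The spherical mean of this function is $I_0/6$.

(b) Let $j=-1$ and $l\ge0$. Write the linear term in the Taylor expansion of $S_{u_0^aZ_l^{pq}}$ as $\sum_mc_{am}^{pq}k_m$. By \eqref{trans}, the coefficient $c_{am}^{pq}$ is antisymmetric in $(a,m)$. It is symmetric in $(p,q)$. Thus
\[
\langle\tr(PQ_{-1,l})\rangle=\langle\tr Q_{-1,l}\rangle=i\sum_{a,m,q}c_{am}^{aq}\langle k_mk_q\rangle=\frac i3\sum_{a,m}c_{am}^{am}=0.
\]
The terms $Q_{l,-1}$ are the adjoints of these, and do not contribute either.

(c) The tensor $S_R(0)$ is real and non-negative, so it is the covariance of a centered Gaussian symmetric matrix $\Xi$. Then $\sum_{j,l\ge0}Q_{jl}(k)=\E[\Xi k\otimes\Xi k]$, and $\sigma(R)^2=\E|\Xi^\circ|^2$ by \eqref{sigdef}. Since $P(k)k=0$,
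\[
\langle|P(k)\Xi k|^2\rangle=\langle|\Xi^\circ k|^2\rangle-\langle(k\cdot\Xi^\circ k)^2\rangle=\Big(\frac13-\frac2{15}\Big)|\Xi^\circ|^2=\frac15|\Xi^\circ|^2.
\]
These terms contribute $\sigma(R)^2/5$.

Adding (a), (b) and (c) gives \eqref{energy}.
\end{proof}

\begin{remark}
(a) The law of $u_0$ is ergodic under translations. So, for each $t$, the quantity $\E|u(t)|^2$ is almost surely the spatial mean of $|u(t,\cdot)|^2$, and \eqref{energy} describes individual flows.

(b) The profile $v$ is the counterpart for homogeneous flows of the profiles in \cite{Car,FM}. The formula for $I_\infty$ shows that the nonlinearity never lowers the constant of the linear theory. A short-time analogue, for the second derivative of Loitsyansky's integral at $t=0$, goes back to \cite{BP}; see \cite[Chapter 6]{Dav}.
\end{remark}

We next identify the law of the velocity at large times.

\begin{theorem}\label{cltthm}
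Let Assumption \ref{A} and Condition \ref{F} hold, and let $Q$ be given by \eqref{Qdef}. As $\lambda\to\infty$, the finite-dimensional distributions of $\lambda^{5/2}u(\lambda^2t,\lambda x)$, for $t>0$ and $x\in\R^3$, converge to those of the centered Gaussian field $V$ with
\begin{equation}\label{Vcov}
\E[V(t,x)\otimes V(t',x')]=\frac1{(2\pi)^3}\int e^{ik\cdot(x-x')-(t+t')|k|^2}\,(PQP)(k)\,dk.
\end{equation}
The second moments converge as well.
\end{theorem}

\begin{proof}
By \eqref{uv}, we may replace $u$ by $v$. The second moments converge by \eqref{Thb}--\eqref{Qdef}. Any linear combination of components of the rescaled field $v$ at finitely many points has the form
\[
Y_\lambda=\lambda^{-1/2}\int u_0(y)\cdot\phi(y/\lambda)\,dy+\lambda^{-3/2}\int Z(y):\Phi(y/\lambda)\,dy,
\]
where $Z=R-\E R$, the field $\phi$ is Schwartz, and $\Phi\in L^1\cap L^2$. It suffices to prove
\begin{equation}\label{char}
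\E e^{iY_\lambda}-\exp\big(-\tfrac12\E Y_\lambda^2\big)\to0.
\end{equation}

(a) \emph{Reduction to local fields.} By \eqref{fluxp} and \eqref{HZ}, uniformly in $\lambda$,
\[
\|Y_\lambda\|_2\le C\|\nabla\phi\|_{L^2}+C\|\Phi\|_{L^2}\sum_j2^{3j/2}\|Z_j\|_2,
\]
and the series converges by \eqref{dec}. We first approximate $\phi$ and $\Phi$ by smooth compactly supported fields. Then we replace $Z$ by $\sum_{j\le J}Z_j$. Finally, using Lemma \ref{MZ}, we replace this sum by a bounded, centered, $\F_{2^J}$-measurable variable. The total change of $Y_\lambda$ in mean square can be made as small as we wish, uniformly in $\lambda$. So we need to prove \eqref{char} only for such $\phi$, $\Phi$ and $Z$.

(b) \emph{Cumulants.} Let $n\ge3$ and $\lambda\ge1$. By multilinearity, the $n$-th cumulant of $Y_\lambda$ is a finite sum of integrals
\[
\int\operatorname{cum}\big(X_1(y_1)\cdot g_1(y_1),\dots,X_n(y_n)\cdot g_n(y_n)\big)\,dy_1\cdots dy_n,
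\]
where each pair $(X_m,g_m)$ is either $(u_0,\lambda^{-1/2}\phi(\cdot/\lambda))$ or $(Z,\lambda^{-3/2}\Phi(\cdot/\lambda))$. The joint cumulant tensor of $X_1(y_1),\dots,X_n(y_n)$ is bounded. By (F2), it vanishes unless $|y_m-y_1|\le3n2^J$ for all $m$.

Suppose $m\ge2$ and $X_m=u_0$. Fix the other points and the other tensor indices. As a function of $y_m$, the cumulant has the form $\E[u_0(y_m)W]$ with a bounded random variable $W$. It is therefore a compactly supported divergence-free field, and its integral is zero. So we may replace $g_m(y_m)$ by $g_m(y_m)-g_m(y_1)$, which is $\bigo(\lambda^{-3/2})$ on the support of the cumulant.

After doing this for each such $m$, all the weights with $m\ge2$ are $\bigo(\lambda^{-3/2})$. The weight $g_1$ is $\bigo(\lambda^{-1/2})$ and its support has volume $\bigo(\lambda^3)$. Hence the $n$-th cumulant is $\bigo(\lambda^{4-3n/2})$, which tends to zero. The variances are bounded, so the method of moments, applied along subsequences, gives \eqref{char}.
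\end{proof}

In the isotropic case we recover the correlation function of \cite{BT}.

\begin{corollary}
Suppose, in addition, that the law of $u_0$ is invariant under rotations and that $I_\infty>0$. Then, for each $r\ge0$,
\[
\lim_{t\to\infty}\frac{\E[u^1(t,r\sqrt t\,e_1)\,u^1(t,0)]}{\E[u^1(t,0)^2]}=e^{-r^2/8}.
\]
\end{corollary}

\begin{proof}
The field $V$ is isotropic. So the real symmetric matrix $(PQP)(k)$ is equivariant under rotations, and it annihilates $k$. Hence it equals $I_\infty|k|^2P(k)/12$. By \eqref{Vcov}, $\E[V^1(1,re_1)V^1(1,0)]$ is a positive multiple of $\int e^{ik_1r-2|k|^2}(k_2^2+k_3^2)\,dk$, and thus of $e^{-r^2/8}$.
\end{proof}

\section{The final period for data with eddies of all sizes}\label{longsec}

Under Assumption \ref{B}, the large eddies present at $t=0$ dominate those created by the nonlinearity. This is a form of the principle of permanence of large eddies, and an analogue of Wiegner's theorem \cite{Wie} for homogeneous flows.

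The initial energy spectrum is
\[
E_0(\kappa)=\frac{\kappa^2}{4\pi^2}\sum_{j\ge0}\big\langle\tr S_{\zeta_j\zeta_j}(\kappa\,\cdot)\big\rangle,\qquad\kappa>0,
\]
so that
\begin{equation}\label{laplace}
\E|G_t*u_0|^2=2\int_0^\infty e^{-2t\kappa^2}E_0(\kappa)\,d\kappa.
\end{equation}

\begin{theorem}\label{longthm}
Let Assumption \ref{B} and Condition \ref{F} hold.
\begin{enumerate}[label=\rm(\roman*)]
\item For $t\ge2$,
\[
\|u(t)-G_t*u_0\|_2\le CU^2\begin{cases}t^{1/2-\alpha},&1<\alpha<7/4,\\ t^{-5/4}\ln t,&\alpha=7/4,\\ t^{-5/4},&7/4<\alpha<5/2.\end{cases}
\]
\item Suppose $E_0(\kappa)\sim\kappa^{2\alpha-1}\Lambda(1/\kappa)$ as $\kappa\to0$, where $\Lambda$ is positive and slowly varying at infinity. Then
\[
\E|u(t)|^2\sim\Gamma(\alpha)(2t)^{-\alpha}\Lambda(\sqrt t)\qquad\text{as }t\to\infty.
\]
\item In particular, if $\alpha=3/2$ and $E_0(\kappa)\sim\mathcal L\kappa^2/(4\pi^2)$ with $\mathcal L>0$, then Saffman's law holds:
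\[
\E|u(t)|^2\sim\mathcal L\,(8\pi t)^{-3/2}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{mild}, Lemma \ref{duh} and \eqref{udecay},
\[
\|u(t)-G_t*u_0\|_2\le CU^2(1+t)^{-\beta/2}\int_0^t(t-s)^{-1/2}(1+s)^{\beta/2-\alpha}\,ds.
\]
The exponent $\beta/2-\alpha$ is greater than, equal to, or less than $-1$ in the three respective cases of (i). In the last two, $\beta=3/2$. This proves (i).

In each case, the bound in (i) is $\bigo(t^{-\alpha/2-\eta})$ for some $\eta>0$. By \eqref{laplace} and Karamata's Abelian theorem \cite[Section 1.7]{BGT}, the relation in (ii) holds with $G_t*u_0$ in place of $u(t)$. Since $t^{2\eta}\Lambda(\sqrt t)\to\infty$, it holds for $u(t)$ too. Part (iii) is the case $\Lambda=\mathcal L/(4\pi^2)$.
\end{proof}

\section{Applications}\label{appsec}

We apply the results to random arrays of eddies. Take a Poisson process of unit intensity in $\R^3$, and keep those points that have no other point within distance $1/4$. The resulting process $\Pi$ has intensity $n_0>0$. To each $z\in\Pi$ attach, independently, a symmetric random sign $\epsilon_z$, a uniformly distributed rotation $O_z$, and a size $\lambda_z\in[1,2]$ with a fixed law.

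Let $w\ne0$ be a smooth divergence-free field supported in $B_{1/20}$, with $|w|\le1$. Define
\begin{equation}\label{array}
\zeta(x)=\sum_{z\in\Pi}\epsilon_z\lambda_z^{-\alpha-3/2}\,O_zw\big(O_z^{-1}(x-z)/\lambda_z\big).
\end{equation}
The terms have disjoint supports, and $\zeta(x)$ depends only on the marked Poisson points at distance less than $1/2$ from $x$. Thus $\zeta\in\cE(1,1)$, and $\zeta$ is isotropic. Let $W(\kappa)=\langle|\hat w(\kappa\,\cdot)|^2\rangle$. Since the signs are independent,
\begin{equation}\label{arrayS}
\tr S_{\zeta\zeta}(k)=n_0\,\E\big[\lambda_z^{3-2\alpha}W(\lambda_z|k|)\big].
\end{equation}
Taylor's formula gives $W(\kappa)=|J|^2\kappa^2/6+\bigo(\kappa^4)$, where $J=\int x\times w\,dx$ is the angular momentum of $w$.

\begin{example}[The $t^{-5/2}$ law]
Let $\lambda_z=1$ and $u_0=U\zeta$ with $U$ small. Then $I_0=n_0U^2|J|^2$. If $J\ne0$, Theorem \ref{mainthm} gives \eqref{law} with $c>0$.
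\end{example}

\begin{example}[Every infrared exponent between $1$ and $4$]
Let $1<\alpha<5/2$, and let $\log_2\lambda_z$ be uniformly distributed in $[0,1]$. Take independent copies $\zeta^{(j)}$ of \eqref{array}, and set $\zeta_j(x)=2^{-\alpha j}U\zeta^{(j)}(2^{-j}x)$. Then Assumption \ref{B} holds. By \eqref{arrayS},
\[
E_0(\kappa)=\frac{n_0U^2}{4\pi^2\ln2}\,\kappa^{2\alpha-1}\int_\kappa^\infty r^{2-2\alpha}W(r)\,dr.
\]
The integral has a finite positive limit as $\kappa\to0$. For small $U$, Theorem \ref{longthm} gives $\E|u(t)|^2\sim ct^{-\alpha}$ with $c>0$. The value $\alpha=3/2$ realizes Saffman's spectrum and decay law.
\end{example}

The last example shows that the term $\sigma(R)^2$ in \eqref{energy} cannot be omitted. Even at arbitrarily small Reynolds number, dropping the nonlinearity from $t=0$ on can give the wrong exponent.

\begin{proposition}
Let $w=\Delta w_1$, where $w_1\ne0$ is smooth, divergence-free, supported in $B_{1/20}$, and has zero third component. Let $\lambda_z=1$ and $u_0=U\zeta$. Then $I_0=0$ and $\E|G_t*u_0|^2=\bigo(t^{-9/2})$. However, $I_\infty=cU^4+\bigo(U^5)$ as $U\to0$, with $c>0$. Hence \eqref{law} holds with a positive constant for all sufficiently small $U>0$.
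\end{proposition}

\begin{proof}
Since $\hat w(k)=\bigo(|k|^3)$, the first assertions follow from \eqref{arrayS}.

Let $A$ be $U$ times the field \eqref{array} with $w_1$ in place of $w$, so that $u_0=\Delta A$. In this proof we let $\F_r$ be generated by the restriction of $A$ to $B_r$. Then (F1) and (F2) still hold, and the restrictions of $u_0$ and $\nabla A$ to $B_r$ are $\F_r$-measurable. So all the preceding estimates remain valid, and Lemma \ref{heat} also applies to the fields $\partial_lA\in\cE(CU,1)$. By Remark \ref{small}, the constants are uniform for small $U$.

Let $h=G_t*u_0$ and $R_0=\int_0^\infty h\otimes h\,dt$. By Lemma \ref{heat}, \eqref{prod}, \eqref{scale}, \eqref{udecay} and \eqref{udiff}, we have $\|R-R_0\|_{2,1}\le CU^3$. Therefore
\begin{equation}\label{RR0}
\sigma(R)=\sigma(R_0)+\bigo(U^3).
\end{equation}

Let $g_l=G_t*\partial_lA$. Then $h=\sum_l\partial_lg_l$ and $\partial_tg_l=\partial_lh$, whence
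\[
2h\otimes h=-\partial_t\sum_lg_l\otimes g_l+\sum_l\partial_l(h\otimes g_l+g_l\otimes h).
\]
We integrate in time, using Lemma \ref{heat}. In the sense of distributions,
\[
R_0=R_1+\sum_l\partial_lF_l,\qquad R_1=\frac12\sum_l\partial_lA\otimes\partial_lA,
\]
where $\|F_l\|_{2,1}<\infty$ as in \eqref{Rnorm}. The spectral densities of the $F_l$ are bounded. So the continuous spectral density of $R_0-R_1$ is $\bigo(|k|^2)$, and $\sigma(R_0)=\sigma(R_1)$.

Let $\Sigma=\sum_l\int\partial_lw_1\otimes\partial_lw_1\,dx$. Since $\Sigma\ne0$ and $\Sigma_{33}=0$, we have $\Sigma^\circ\ne0$. The eddies have disjoint supports, so
\[
\int_{B_r}R_1^\circ(x)\,dx=\frac{U^2}2\sum_{z\in\Pi\cap B_r}O_z\Sigma^\circ O_z^{-1}
\]
up to the contribution of the eddies that meet $\partial B_r$. By the finite range of dependence, that contribution has variance $\bigo(r^2)$. Given $\Pi$, the terms of the sum are independent, centered, and of norm $|\Sigma^\circ|$. Hence $\sigma(R_1)^2=\frac14n_0U^4|\Sigma^\circ|^2$. Together with \eqref{RR0} and \eqref{energy}, this proves the proposition.
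\end{proof}

\appendix
\section{Appendix}

The following Bernstein-type estimate was used in Step 2 of the proof of Theorem \ref{mainthm}.

\begin{lemma}\label{taylor}
Let $f$ be a smooth function on $\R^3$ with $|f(k)|\le a|k|^2$ for all $k$, whose Fourier transform is supported in $B_\rho$. Let $q$ be the quadratic term of its Taylor expansion at the origin. Then $|q(k)|\le a|k|^2$, and
\[
\Big|\frac{f(k)+f(-k)}2-q(k)\Big|\le Ca|k|^2\min\{1,\rho^2|k|^2\}.
\]
\end{lemma}

\begin{proof}
Replacing $f(k)$ by $\rho^2f(k/\rho)$, we may assume $\rho=1$. Since $f$ and $\nabla f$ vanish at the origin, $q(k)=\lim_{\lambda\to\infty}\lambda^2f(k/\lambda)$. This gives the bound on $q$, and the second inequality for $|k|\ge1$.

Let $\eta$ be a Schwartz function whose Fourier transform equals $1$ on $B_2$. Then $f=f*\eta$, so the fourth derivatives of $f$ are bounded by $Ca$ on $B_1$. The even part of $f$ has no cubic Taylor term. Taylor's formula therefore gives the bound $Ca|k|^4$ for $|k|\le1$.
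\end{proof}

\end{document}
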